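\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Out}{\mathsf{Out}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\IA}{IA}
\newcommand{\IAThree}{\IA_n(\Z/3)}

\title{An elementary proof that virtually abelian subgroups of $\IAThree$ are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\IAThree$ be the kernel of the action of $\Out(F_n)$ on $H_1(F_n;\Z/3)$. Handel and Mosher used train track theory to prove that its virtually abelian subgroups are abelian. We give a short proof from first principles. The rescaled Magnus expansion $x_i\mapsto 1+3X_i$ embeds $\IAThree$ in a product of level three congruence subgroups of groups $\GL(N,\Z)$, and there the theorem is a computation modulo $9$. The same argument proves Guerch's theorem that roots in $\IAThree$ are unique.
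\end{abstract}

\tableofcontents

\section{Introduction}

A standard way to remove finite order behavior from $\GL(N,\Z)$ is to pass to its level three congruence subgroup. For instance, if $S$ and $T$ are integer matrices congruent to the identity modulo $3$, then the following hold for each $k\ge1$.
\begin{enumerate}
\item If $S^k=I$ then $S=I$.
\item If $S^k$ commutes with $T^k$ then $S$ commutes with $T$.
\item If $S^k=T^k$ then $S=T$.
\end{enumerate}

The corresponding subgroup of $\Out(F_n)$ is the kernel $\IAThree$ of the action on $H_1(F_n;\Z/3)$. That it satisfies the analog of (1) goes back to Baumslag and Taylor \cite{BT}. The analog of (2) amounts to the following theorem of Handel and Mosher \cite[Theorem 1.1]{HM}, and the purpose of this paper is to prove it by elementary means.

\begin{theorem}\label{main}
If a subgroup $\cH<\IAThree$ has an abelian subgroup of finite index, then $\cH$ is abelian.
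\end{theorem}

The proof in \cite{HM} relies on attracting laminations and the Kolchin theorem for $\Out(F_n)$ \cite{BFH1,BFH2}, on completely split train track maps \cite{FHrec}, and on the structure theory of abelian subgroups \cite{FHab}. Handel and Mosher asked whether the analog of (3) holds as well, and Guerch \cite[Theorem 1.1]{Gu} showed that it does.

\begin{theorem}\label{roots}
For each $k\ge1$, the map $\phi\mapsto\phi^k$ is injective on $\IAThree$.
\end{theorem}

Theorem~\ref{main} is a formal consequence of Theorem~\ref{roots}. However, the proof in \cite{Gu} takes Theorem~\ref{main} as an input, together with the Tits alternative and the geometry of relative free factor graphs. We use none of these results. In Section~\ref{reduction} we deduce both theorems from property (3) of integer matrices and the following proposition.

\begin{proposition}\label{prop}
There are finitely generated free abelian groups $M_d$ and homomorphisms $\rho_d:\Out(F_n)\to\GL(M_d)$, for $d\ge1$, with the following properties.
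\begin{enumerate}
\item\label{congruent} If $\phi\in\IAThree$ then each $\rho_d(\phi)$ is congruent to the identity modulo $3$.
\item\label{faithful} If $\rho_d(\phi)$ is the identity for all $d$ then $\phi$ is trivial.
\end{enumerate}
\end{proposition}

The group $M_d$ is spanned by the cyclic words of length at most $d$ in $n$ non-commuting variables $X_i$. The action comes from the Magnus expansion \cite{Ma}, with $x_i\mapsto 1+X_i$ replaced by $x_i\mapsto 1+3X_i$. Passing to cyclic words makes inner automorphisms act trivially. The factor $3$ makes the non-linear terms of every automorphism divisible by $3$, so that modulo $3$ only the action on homology remains.

The individual ingredients have precedents. The closest are the studies of $\Out(F_n)$ through nilpotent quotients of $F_n$ by Baumslag and Taylor \cite{BT} and by Bass and Lubotzky \cite{BL}. Detecting outer automorphisms by their action on conjugacy classes is Grossman's method \cite{Gr}, and Fact~\ref{inner} is a well known sharpening of her lemma that class preserving automorphisms of $F_n$ are inner. Lemma~\ref{coefficient} is Magnus's proof that his expansion is injective, read cyclically. Expansions of conjugacy classes in cyclic words appear in the work of Kawazumi and Kuno \cite{KK}, and Kolodner \cite{Ko} builds a different faithful representation of $\Out(F_n)$ by counting subwords of cyclic words. Rescaling coordinates to make a map linear modulo $p$ is a standard device in $p$-adic dynamics; see for example \cite{CX}. Our contribution is to combine these ideas into Proposition~\ref{prop} and to apply it to the two theorems.

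Section~\ref{background} records two elementary facts, one about words and one about rings. Proposition~\ref{prop} is proved in Section~\ref{proof}.

\section{Reduction to Proposition~\ref{prop}}\label{reduction}

We begin with property (3) of integer matrices. It is classical, and the proof is a variant of Minkowski's argument for property (1) \cite{Mi}.

\begin{lemma}\label{matrices}
Suppose that $S,T\in\GL(N,\Z)$ are congruent to $I$ modulo $3$ and that $S^k=T^k$ for some $k\ge1$. Then $S=T$.
\end{lemma}

\begin{proof}
Powers of $S$ and $T$ are also congruent to $I$, so by induction on $k$ we may assume that $k$ is prime. Suppose that $S\ne T$. Let $C$ be $S-T$ divided by the greatest common divisor of its entries, so that $C\not\equiv0\pmod 3$. The telescoping identity $S^k-T^k=\sum_{i=0}^{k-1}S^i(S-T)T^{k-1-i}$ gives
\[
\sum_{i=0}^{k-1}S^i\,C\,T^{k-1-i}=0.
\]
Modulo $3$ this reads $kC\equiv0$, so $k=3$. Writing $S=I+3U$ and $T=I+3V$, we obtain
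\[
0=S^2C+SCT+CT^2\equiv 3C+9UC+9CV\equiv 3C\pmod 9 .
\]
Thus $C\equiv0\pmod3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{roots} assuming Proposition~\ref{prop}]
Suppose that $\phi,\psi\in\IAThree$ satisfy $\phi^k=\psi^k$. By Proposition~\ref{prop}(\ref{congruent}) and Lemma~\ref{matrices}, $\rho_d(\phi)=\rho_d(\psi)$ for all $d$. Hence $\phi=\psi$ by Proposition~\ref{prop}(\ref{faithful}). This proves Theorem~\ref{roots}.

Now let $\cH<\IAThree$ have an abelian subgroup of finite index and let $\phi,\psi\in\cH$. Choose $k\ge1$ so that $\phi^k$ and $\psi^k$ lie in that subgroup. Then $(\psi^k\phi\psi^{-k})^k=\phi^k$, so $\psi^k$ commutes with $\phi$ by Theorem~\ref{roots}. This says that $(\phi\psi\phi^{-1})^k=\psi^k$, and a second application of Theorem~\ref{roots} shows that $\phi$ commutes with $\psi$.
\end{proof}

\section{Background}\label{background}

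\subsection{Syllables}

Fix a basis $x_1,\ldots,x_n$ of $F_n$. Each non-trivial $g\in F_n$ is conjugate to a word
\[
x_{i_1}^{e_1}\cdots x_{i_r}^{e_r}
\]
in which $r\ge1$, each $e_s$ is non-zero, consecutive indices $i_s,i_{s+1}$ are distinct, and $i_r\ne i_1$ if $r\ge2$. We call this word a \emph{cyclic form} of $g$. It is unique up to cyclic permutation of the \emph{syllables} $x_{i_s}^{e_s}$, and we write $\ell(g)=r$.

\begin{fact}\label{inner}
Suppose that $\Phi\in\Aut(F_n)$ takes each $x_i$ to a conjugate of $x_i$ and that $\ell(\Phi(x_ix_j))\le2$ for all $i<j$. Then $\Phi$ is inner.
\end{fact}

\begin{proof}
After composing with an inner automorphism we may assume that $\Phi(x_1)=x_1$. For $j\ge2$ write
\[
\Phi(x_j)=x_1^{t_j}\,v_j\,x_j\,v_j^{-1}\,x_1^{-t_j}
\]
where $v_j$ is a reduced word that neither begins with $x_1^{\pm1}$ nor ends with $x_j^{\pm1}$. Then $\Phi(x_1x_j)$ is conjugate to $x_1v_jx_jv_j^{-1}$. If $v_j$ were non-trivial, this would be a cyclic form with at least four syllables. So each $v_j$ is trivial.

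For $2\le i<j$ it follows that $\Phi(x_ix_j)$ is conjugate to $x_i\,x_1^{t_j-t_i}\,x_j\,x_1^{t_i-t_j}$, which is a cyclic form with four syllables unless $t_i=t_j$. Thus the $t_j$ have a common value $t$, and $\Phi$ is conjugation by $x_1^t$.
\end{proof}

\subsection{Cyclic monomials}

For $d\ge1$, let $A=A_d$ be the ring of integer polynomials in non-commuting variables $X_1,\ldots,X_n$, modulo the ideal spanned by the monomials of degree greater than $d$. As an additive group, $A$ is free abelian on the monomials of degree at most $d$, including the monomial $1$. Let $[A,A]$ be the \emph{additive} subgroup generated by the elements $ab-ba$ with $a,b\in A$, and define
\[
M=M_d=A/[A,A].
\]
The image of $a\in A$ in $M$ is denoted $[a]$. A \emph{rotation} of a monomial is a cyclic permutation of its letters.

\begin{fact}\label{ring}
\leavevmode
\begin{enumerate}
\item\label{substitution} If $Y_1,\ldots,Y_n\in A$ have zero constant term, then there is a unique ring endomorphism of $A$ taking each $X_i$ to $Y_i$.
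\item\label{basis} $M$ is free abelian, with one basis element $[w]$ for each rotation class of monomials $w$ of degree at most $d$.
\end{enumerate}
\end{fact}

\begin{proof}
Item (1) holds because any product of more than $d$ of the $Y_i$ is zero. By bilinearity, $[A,A]$ is generated by the elements $uv-vu$ with $u$ and $v$ monomials of total degree at most $d$. These are exactly the differences between a basis monomial and its rotations, which proves (2).
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{proof}

We first construct $\rho_d$ and then verify its two properties. The subscript $d$ is usually omitted.

\begin{notation}
Since $X_i$ is nilpotent, $1+3X_i$ lies in the group $A^\times$ of units of $A$. Define a homomorphism
\[
\mu:F_n\to A^\times,\qquad \mu(x_i)=1+3X_i .
\]
For every $e\in\Z$ we have $\mu(x_i^e)=\sum_{k=0}^d\binom ek3^kX_i^k$. Each $\mu(g)$ has constant term $1$. Since $(1+3a)(1+3b)\equiv1+3(a+b)$ modulo $9A$, we also have
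\begin{equation}\label{linear}
\mu(g)\equiv1+3\sum_{j=1}^n\epsilon_j(g)X_j\pmod{9A},
\end{equation}
where $\epsilon_j(g)$ is the exponent sum of $x_j$ in $g$.
\end{notation}

\paragraph{Construction of $\rho$.}
Let $\Phi\in\Aut(F_n)$. By \eqref{linear} we can write
\[
\mu(\Phi(x_i))=1+3Y_i
\]
with $Y_i\in A$. The element $Y_i$ has zero constant term, and it is unique because $A$ is torsion free. A ring endomorphism $\Phi_*$ of $A$ satisfies
\[
\Phi_*\circ\mu=\mu\circ\Phi
\]
if and only if it takes each $X_i$ to $Y_i$. By Fact~\ref{ring}(\ref{substitution}) there is exactly one such $\Phi_*$. Uniqueness implies that $\mathrm{id}_*=\mathrm{id}$ and $(\Phi\Psi)_*=\Phi_*\Psi_*$. Thus $\Aut(F_n)$ acts on $A$ by ring automorphisms. These preserve $[A,A]$, so $\Aut(F_n)$ also acts on $M$.

If $\Phi$ is conjugation by $g$ then, again by uniqueness, $\Phi_*$ is conjugation by $u=\mu(g)$. This acts trivially on $M$ because $[uau^{-1}]=[au^{-1}u]=[a]$. We therefore obtain a homomorphism $\rho:\Out(F_n)\to\GL(M)$ such that
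\begin{equation}\label{equivariant}
\rho(\phi)[\mu(g)]=[\mu(\Phi(g))]
\end{equation}
whenever $\Phi$ represents $\phi$ and $g\in F_n$. The group $M$ is finitely generated and free abelian by Fact~\ref{ring}(\ref{basis}).

\paragraph{Verification of (\ref{congruent}).}
If $\Phi$ represents $\phi\in\IAThree$, then \eqref{linear} gives
\[
Y_i\equiv\sum_{j=1}^n\epsilon_j(\Phi(x_i))X_j\equiv X_i\pmod{3A}.
\]
The $X_i$ generate the ring $A/3A$, so $\Phi_*$ acts trivially on $A/3A$. It therefore acts trivially on the quotient $M/3M$.

\medskip

For (\ref{faithful}) we need to read off the syllables of $g$ from $[\mu(g)]$.

\begin{lemma}\label{coefficient}
If $g$ has cyclic form $x_{i_1}^{e_1}\cdots x_{i_r}^{e_r}$ and $r\le d$, then the coefficient of the basis element $[X_{i_1}\cdots X_{i_r}]$ in $[\mu(g)]$ is $3^re_1\cdots e_r$. In particular, it is non-zero.
\end{lemma}

\begin{proof}
Since $[\mu(g)]$ depends only on the conjugacy class of $g$,
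\[
[\mu(g)]=\sum_{k_1,\ldots,k_r\ge0}3^{k_1+\cdots+k_r}\binom{e_1}{k_1}\cdots\binom{e_r}{k_r}\,[X_{i_1}^{k_1}\cdots X_{i_r}^{k_r}].
\]
By the definition of a cyclic form, no rotation of $X_{i_1}\cdots X_{i_r}$ has two equal adjacent letters. If $X_{i_1}^{k_1}\cdots X_{i_r}^{k_r}$ is such a rotation, then each $k_s\le1$ and $k_1+\cdots+k_r=r$. So the only term that contributes is the one with $k_1=\cdots=k_r=1$.
\end{proof}

\paragraph{Verification of (\ref{faithful}).}
Suppose that $\rho_d(\phi)$ is the identity for all $d$ and let $\Phi$ represent $\phi$. Choose $d\ge2$ at least as large as each $\ell(\Phi(x_i))$ and each $\ell(\Phi(x_ix_j))$. By \eqref{equivariant},
\begin{align*}
[\mu(\Phi(x_i))]&=[\mu(x_i)]=[1]+3[X_i],\\
[\mu(\Phi(x_ix_j))]&=[\mu(x_ix_j)]=[1]+3[X_i]+3[X_j]+9[X_iX_j].
\end{align*}
By Lemma~\ref{coefficient} and the first line, the cyclic form of $\Phi(x_i)$ has $r=1$, $i_1=i$ and $e_1=1$. That is, $\Phi(x_i)$ is conjugate to $x_i$. The second line has no terms of degree greater than two, so the same lemma gives $\ell(\Phi(x_ix_j))\le2$. By Fact~\ref{inner}, $\Phi$ is inner and so $\phi$ is trivial. This proves Proposition~\ref{prop}, and with it Theorems~\ref{main} and~\ref{roots}. \qed

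\end{document}
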